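# A short proof that the mean curvature blows up at a type I singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Sesum proved that a type I mean curvature flow of closed hypersurfaces in $\mathbb R^{n+1}$ extends as long as its mean curvature is bounded, or lies in $L^\alpha$ of space-time for some $\alpha\ge n+2$. We give a direct proof, including the critical case $\alpha=n+2$, based on the maximum principle and Taylor's formula along a geodesic. It uses no blow-up limit, monotonicity formula, $\varepsilon$-regularity theorem or Moser iteration.

## 1. Introduction

Let $M$ be a closed $n$-manifold, let $T<\infty$, and let $F:M\times[0,T)\to\mathbb R^{n+1}$ be a smooth family of immersions with
$$\partial_tF=-H\nu .$$
Write $A$ for the second fundamental form and $\mu_t$ for the induced measure. The following is the main theorem of Le and Sesum [7, Theorems 1.2 and 1.3].

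**Theorem.** *Assume the type I bound*
$$\max_M|A|^2(\cdot,t)\le \frac{C_0}{T-t}\qquad(0\le t<T).\tag{1}$$
*Then the flow extends smoothly past time $T$ if either*

*(a) $H$ is bounded on $M\times[0,T)$, or*

*(b) $\displaystyle\int_0^T\!\!\int_M|H|^\alpha\,d\mu_t\,dt<\infty$ for some $\alpha\in[n+2,\infty)$.*

The shrinking sphere shows that the exponent $n+2$ cannot be lowered. Without (1), part (a) remains true for embedded surfaces in $\mathbb R^3$ (Li and Wang [9]) and is false for $n\ge7$ (Stolarski [11]). The separate results of [7] on surfaces and on integral bounds for $A$ are not treated here.

### Previous proofs

- **Le and Sesum [7]** extract a smooth tangent flow and show by Huisken's monotonicity formula that it is a self-shrinker. They identify it as a plane and then apply White's local regularity theorem [14]. In [8] they obtain blow-up rates for $H$ by the same method.

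- **Cooper [2]** proves (a) in any codimension, under the weaker assumption $|A|\le C(T-t)^{-\lambda}$ with $\lambda<1$. He estimates the injectivity radius and takes a Cheeger–Gromov limit of rescalings. He then shows that balls in the limit have Euclidean volume, which contradicts the Gauss equation.

- **Z. Wang [13]** proves that $\limsup_{t\to T}(T-t)\max|HA|>0$ at a singular time, which implies (a). He uses $L^p$ energy estimates, the Michael–Simon inequality and Moser iteration.

The last two results assume pointwise control of $H$, and their statements do not cover (b).

### What is new

The contribution of this note is the proof. Put
$$K(t)=\max_M|A|(\cdot,t),\qquad h(t)=\max_M|H|(\cdot,t).$$
Huisken's lower bound $K^2\ge 1/(2(T-t))$ at a singularity comes from integrating $K'\le K^3$. We show that at a type I singularity one also has
$$K'\le C\,(h/K)^{1/3}\,K^3.\tag{$*$}$$
If $h/K\to0$, the same integration gives $(T-t)K^2\to\infty$, contradicting (1). This proves (a). In general, the integration shows that $h/K$ is bounded below for a definite fraction of the remaining time, and this gives (b).

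The only auxiliary estimates are the usual bounds on derivatives of $A$ and, for (b), a lower bound on the volume of small balls. Each is proved below in a few lines. A smooth blow-up argument needs such control just to construct its limit, and here no limit has to be constructed or analysed. The proof applies to immersions without any discussion of multiplicity. It also gives the sharp blow-up rate of $H$ at every time (Section 4).

### Sources of the ideas

Steps 1 and 2 below are due to Huisken [5] and are reproved for completeness. Differentiating a maximum in time is Hamilton's device [3]. The Taylor estimate in Step 3 is an elementary case of the Landau–Kolmogorov inequality. Identity (2) was applied to the extension problem, in integrated form, by Z. Wang [13], following Kotschwar, Munteanu and J. Wang [6]. The principle that a flow with small scalar or mean curvature is almost static at the curvature scale appears in [1, 12] for Ricci flow and in [9] for mean curvature flow.

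## 2. Standard facts

We use only the following facts about the flow. See Huisken [4, §§3, 7, 8] or Mantegazza [10, Chapter 2].

**Evolution equations.** The first variation formulas $\partial_tg_{ij}=-2HA_{ij}$ and $\partial_tA_{ij}=\nabla_i\nabla_jH-HA_{ik}A^k_j$ give
$$\partial_t|A|^2=2\langle A,\nabla^2H\rangle+2H\operatorname{tr}A^3.\tag{2}$$
In parabolic form,
$$(\partial_t-\Delta)|A|^2=-2|\nabla A|^2+2|A|^4,\tag{3}$$
and for every $m\ge0$,
$$(\partial_t-\Delta)|\nabla^mA|^2\le-2|\nabla^{m+1}A|^2+c_{n,m}\sum_{i+j+k=m}|\nabla^iA||\nabla^jA||\nabla^kA||\nabla^mA|.\tag{4}$$
Section 4 also uses $(\partial_t-\Delta)H=|A|^2H$.

**Continuation criterion.** If $|A|$ is bounded on $M\times[0,T)$, then the flow extends smoothly past $T$.

We need a unit normal only locally or along a curve, so $M$ need not be orientable.

## 3. Proof of the theorem

Assume that (1) holds and that the flow does not extend past $T$. We show that (a) and (b) both fail. Write $\tau=T-t$. Constants may depend on the flow but not on time.

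### Step 1. The lower bound for $K$

At a point farthest from the origin $H\ne0$, so $h>0$ and $K>0$. The function $K$ is locally Lipschitz, and inequalities for $K'$ are meant at the times $t>0$ where it exists.

At such a time, let $p$ be a maximum point of $|A|(\cdot,t)$. The nonnegative function $K^2-|A|^2(p,\cdot)$ vanishes at $t$, so $2KK'=\partial_t|A|^2(p,t)$. Since $\Delta|A|^2(p,t)\le0$ and $|\operatorname{tr}A^3|\le|A|^3$, equations (3) and (2) give, respectively,
$$K'\le K^3,\tag{5}$$
$$K'\le\max_M|\nabla^2H|+hK^2.\tag{6}$$

By the continuation criterion, $K(t_j)\to\infty$ for some sequence $t_j\to T$. Hence
$$\frac1{K(t)^2}=\lim_{j\to\infty}\,2\int_t^{t_j}\frac{K'}{K^3}\,ds.\tag{7}$$
From (1), (5) and (7),
$$\frac{\tau}{C_0}\le\frac1{K^2}\le2\tau.\tag{8}$$

### Step 2. Derivative bounds

Put $u_m=\tau^{m+1}|\nabla^mA|^2$ and $L=\tau(\partial_t-\Delta)$. By (4),
$$Lu_m\le-2u_{m+1}+c_{n,m}\sum_{i+j+k=m}\sqrt{u_iu_ju_ku_m}.$$
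We claim that each $u_m$ is bounded on $M\times[0,T)$. For $m=0$ this is (1). If $m\ge1$ and $u_0,\dots,u_{m-1}$ are bounded, then for some constant $a>0$,
$$Lu_m\le a(u_m+1),\qquad Lu_{m-1}\le-2u_m+a.$$
So $w=u_m+au_{m-1}$ satisfies
$$Lw\le a+a^2-au_m\le b-aw$$
for a constant $b$. The maximum principle gives $w\le\max\{\max_Mw(\cdot,0),\,b/a\}$, which proves the claim.

Since $|\nabla^mH|\le\sqrt n\,|\nabla^mA|$ and $\tau^{-1}\le2K^2$, there is a constant $B\ge1$ with
$$|\nabla H|\le BK^2,\qquad|\nabla^3H|\le BK^4.\tag{9}$$

### Step 3. The inequality $(*)$ and part (a)

Fix a time. Let $\gamma:\mathbb R\to M$ be any unit speed geodesic, and set $f=H\circ\gamma$. Then
$$|f|\le h,\qquad f''=\nabla^2H(\dot\gamma,\dot\gamma),\qquad|f'''|=|\nabla^3H(\dot\gamma,\dot\gamma,\dot\gamma)|\le BK^4.$$
By Taylor's formula, for every $r>0$,
$$|f''(0)|\le\frac{|f(r)-2f(0)+f(-r)|}{r^2}+\frac r3\sup|f'''|\le\frac{4h}{r^2}+rBK^4.$$
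Take $r=(h/K^4)^{1/3}$. As $\dot\gamma(0)$ is an arbitrary unit tangent vector,
$$|\nabla^2H|\le\sqrt n\,(4+B)\,(h/K)^{1/3}K^3.$$
Also $hK^2\le n^{1/3}(h/K)^{1/3}K^3$, because $h\le\sqrt n\,K$. Thus (6) gives $(*)$:
$$\frac{K'}{K^3}\le C_1\Big(\frac hK\Big)^{1/3},\qquad C_1=\sqrt n\,(5+B).\tag{10}$$

If $h$ were bounded, then $h/K\le C\tau^{1/2}$ by (8). Inserting (10) in (7) would give
$$\frac\tau{C_0}\le\frac1{K^2}\le C'\tau^{7/6},$$
which is false for small $\tau$. **This proves (a).**

### Step 4. $H$ is large for a definite fraction of the time

Put $\theta=1/(4C_0)$, and choose $\delta\in(0,1]$ with $C_1\delta^{1/3}\le\theta$. Let
$$E=\{s\in[0,T):h(s)\ge\delta K(s)\}.$$
Off $E$ we have $K'/K^3\le\theta$ by (10). On $E$ we have $K'/K^3\le1$ by (5). So (7) and (8) give
$$4\theta\tau\le K(t)^{-2}\le2\theta\tau+2\,|E\cap(t,T)|,$$
where $|\cdot|$ is Lebesgue measure. That is,
$$|E\cap(t,T)|\ge\theta\,(T-t)\qquad\text{for all }t\in[0,T).\tag{11}$$

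### Step 5. Part (b)

We use an elementary volume bound. Let $\omega_n$ be the volume of the unit ball in $\mathbb R^n$.

**Lemma.** *On a closed immersed hypersurface with $|A|\le K$, every intrinsic ball $U$ of radius $\rho\le1/K$ has volume at least $\omega_n(\rho/2)^n$.*

*Proof.* Let $p$ be the centre of $U$. Let $P:M\to\mathbb R^n$ be $F-F(p)$ followed by orthogonal projection onto the tangent plane at $p$. Along a curve of length at most $\rho$, the normal turns through an angle at most $K\rho\le1$. Since $\cos1>\frac12$,
$$\tfrac12|v|\le|dP(v)|\le|v|\qquad\text{for all }v\in TU.$$
For a unit vector $e\in\mathbb R^n$, the vector field $(dP)^{-1}e$ on $U$ therefore has length at most $2$. Its integral curve $\sigma$ from $p$ exists and stays in $U$ for $0\le x<\rho/2$, and $P(\sigma(x))=xe$. So $P(U)$ contains the open ball of radius $\rho/2$. As $P$ does not increase volume, the lemma follows. $\square$

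Let $s\in E$. By (9), $|H|\ge\delta K/2$ on the intrinsic ball of radius $\delta/(2BK)$ about a maximum point of $|H|(\cdot,s)$. By the lemma, for every $q>0$,
$$\int_M|H|^q\,d\mu_s\ge c_q\,K(s)^{q-n},\qquad c_q=\omega_n\Big(\frac\delta2\Big)^q\Big(\frac\delta{4B}\Big)^n.\tag{12}$$
For $s>t$, (8) gives $K(s)^2\ge1/(2\tau)$, where still $\tau=T-t$. Now take $q=\alpha\ge n+2$ and integrate (12) over $E\cap(t,T)$. By (11),
$$\int_t^T\!\!\int_M|H|^\alpha\,d\mu_s\,ds\ \ge\ \theta\tau\cdot c_\alpha(2\tau)^{-\frac{\alpha-n}2}\ =\ \frac{\theta c_\alpha}2\,(2\tau)^{-\frac{\alpha-n-2}2}.$$
The right side does not tend to $0$ as $t\to T$. Hence $\int_0^T\!\int_M|H|^\alpha\,d\mu_s\,ds=\infty$. **This proves (b).** $\blacksquare$

## 4. Sharp rates at every time

This section is not needed for the theorem. One more use of the maximum principle extends the estimate on $E$ to all times.

**Corollary.** *Suppose that (1) holds and the flow does not extend past $T$. Then there is $\delta'>0$ such that*
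$$\max_M|H|(\cdot,t)\ge\delta'\max_M|A|(\cdot,t)\qquad\text{for all }t\in[0,T).$$
*Moreover, for each $q\in(0,\infty)$ there is $c>0$ such that*
$$\int_M|H|^q\,d\mu_t\ge c\,(T-t)^{\frac{n-q}2}\qquad\text{for all }t\in[0,T).$$

*Proof.* Fix $t$. By (11), there is $s\in E\cap(t,T)$ with $T-s\ge\theta\tau/2$. The inequality $(\partial_t-\Delta)H^2\le2K^2H^2$, the maximum principle and (1) give
$$h(s)\le\Big(\frac{T-t}{T-s}\Big)^{C_0}h(t)\le(2/\theta)^{C_0}h(t).$$
On the other hand, by (8),
$$h(s)\ge\delta K(s)\ge\delta(2\tau)^{-1/2}\ge\delta(2C_0)^{-1/2}K(t).$$
So $h\ge\delta'K$ at all times, for some $\delta'\in(0,1]$. Therefore (12) holds at all times with $\delta'$ in place of $\delta$, and the second claim follows from (8). $\square$

The shrinking sphere attains these rates. For $q\ge n$, Le and Sesum [8, Theorem 1.3] obtained them along a sequence of times by blow-up methods. That paper also proves signed and pointwise statements, which we do not reprove.
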